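# Absorbing Wedges Do Reveal Their Handedness: Exact Tests of Negative Refraction, and the Limits of its Mimicry.

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Right handed samples can imitate negative refraction, both as wedges and as parallel slabs. We show how the sign of the refractive index follows nevertheless from transmitted intensities, for arbitrary losses and with all internal reflections included. In an absorbing wedge of small angle, the apparent index divided by the transmissivity increases with thickness if Re(n) > 0 and decreases if Re(n) < 0, whatever the substrate or coatings. For an uncoated isotropic sample, adding a small tilt gives the complex index in closed form, with no branch ambiguity. We also determine when the slab test is conclusive. At incidence angle θ, the displacements produced by passive, homogeneous, isotropic right handed slabs are exactly those larger than −λ/(2π sinθ cos²θ). We propose an experiment based on these results.

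Left handed materials (LHM) (*1*) are usually recognized by the way they refract a beam (*2*), and absorption complicates this recognition. With time dependence $e^{-i\omega t}$, a passive medium has a permittivity ε and a permeability μ, taken here to be nonzero, whose arguments lie in $[0,\pi]$. Its index is

$$n=|\varepsilon\mu|^{1/2}\exp[i(\arg\varepsilon+\arg\mu)/2],$$

so that Im(n) ≥ 0. The medium is left handed if Re(n) < 0 and right handed if Re(n) > 0. Since Im(n²) = 2 Re(n) Im(n), the handedness of an absorbing medium is the sign of Im(εμ) (*3*). The problem is to find a simple observable that always has this sign.

Sanz *et al.* (*4*), following Ref. (*5*), showed that light leaves an Au wedge near its thin end, so that a nearby detector sees what looks like negative refraction. They concluded that an absorbing wedge cannot decide the handedness. They proposed instead to measure the displacement of a beam by a parallel slab, whose losses are uniform (see also (*6*)).

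Later work settled the matter for particular samples. Beam profiles recorded at different distances confirmed negative refraction in microwave prisms (*7*). Absorbing prisms, used since Kundt (*8*), have been analyzed with the complex Snell law (*9*), which describes a single passage of the wave. The slab test, however, proved fallible. The displacement can be negative for a dielectric (*10*), positive for a LHM (*11*), and negative for metal films and for fishnets with positive phase velocity (*12*). These counterexamples leave open how large a false signal can be. The standard alternative is to invert the complex reflection and transmission coefficients (*13*), which requires both phases and a choice of branch (*14*). Other methods follow the transmission phase through samples of several lengths (*15*), or use the field inside a sample thick enough to carry only one wave (*16*).

In this paper we present three results, which to our knowledge are new. The first is a monotonicity law that decides the handedness of an absorbing wedge (Eq. 3). The second is a closed formula for n, sign included, in terms of transmitted intensities (Eq. 11). The third is the exact threshold beyond which the slab test of Ref. (*4*) is conclusive (Eq. 12). None requires weak losses, impedance matching, or a thick sample. The work is analytical, and we report no measurements.

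Consider a homogeneous layer of thickness b at normal incidence, and let $k=2\pi/\lambda$. Its transmission coefficient, from entrance face to exit face, is $t=\sqrt T\,e^{i\phi}$. We define

$$W=-\frac ik\frac{\partial\ln t}{\partial b}=n_a-\frac{i}{2k}\frac{\partial\ln T}{\partial b},\qquad n_a=\frac1k\frac{\partial\phi}{\partial b}.\tag{1}$$

A wedge $b(x)=b_0+\alpha x$ of small angle measures both parts of W. Let a wide beam have its waist on the wedge, away from the edges, so that its envelope $a(x)$ is real. In the usual thin prism approximation, suited to the angle $10^{-4}$ rad of Ref. (*4*), the emerging field is $E=a(x)\,t(b(x))\,e^{-ikb(x)}$. By Parseval's theorem, its mean transverse wavenumber is $\mathrm{Im}\int E^*E'dx/\int|E|^2dx$. The far field is therefore deflected towards the thick end by

$$\delta=\alpha(\bar n_a-1),\qquad \bar n_a=\frac{\int a^2T\,n_a\,dx}{\int a^2T\,dx}.\tag{2}$$

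Thus $n_a$ is the apparent index that Snell's law assigns to the prism. The offset towards the thin end observed in Ref. (*4*) does not grow with distance and adds nothing to δ. The thin prism approximation serves only to read W from a wedge. The identities for t derived below are exact.

Internal reflections make $n_a$ differ from Re(n), even in sign. Nevertheless, *for a layer placed between any fixed isotropic coatings and substrates,*

$$\frac{d}{db}\left(\frac{n_a}{T}\right)=\frac{k\,\mathrm{Im}(n^2)}{T}.\tag{3}$$

*Hence, if Im(n) > 0, the ratio $n_a/T$ strictly increases with thickness in a right handed wedge and strictly decreases in a left handed one.*

To prove this, fix the transmitted amplitude at unity and follow the field backwards. At a distance ζ from the back of the layer, the field $h(\zeta)$ obeys $h''=-k^2n^2h$. Its initial values are set by what lies behind the layer and do not depend on b. The incident amplitude $D=1/t$ is a linear combination of $h(b)$ and $h'(b)$, whose coefficients are set by what lies in front. Therefore

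$$\frac{d^2D}{db^2}=-k^2n^2D.\tag{4}$$

Multiplying by $D^*$ and taking imaginary parts gives $[\mathrm{Im}(D^*D')]'=-k^2\,\mathrm{Im}(n^2)|D|^2$. Since $|D|^2=1/T$ and $\mathrm{Im}(D^*D')=-kn_a/T$, this is Eq. 3. Notice that the test needs neither the absolute thickness nor the normalization of T.

The law also holds for beams of finite width. Put $\bar T=\int a^2T^2dx/\int a^2T\,dx$, and let ⟨·⟩ denote the average with weight $a^2T^2$. Equation 2 says that $\bar n_a/\bar T=\langle n_a/T\rangle$. Integrating Eq. 3, we obtain for two positions of the beam

$$\left(\frac{\bar n_a}{\bar T}\right)_2-\left(\frac{\bar n_a}{\bar T}\right)_1=k\,\mathrm{Im}(n^2)\,\big[\langle H\rangle_2-\langle H\rangle_1\big],\qquad H(b)=\int^b\frac{db'}{T(b')}.\tag{5}$$

The function H increases, so the bracket is positive when spot 2 lies on the thick side of spot 1. *Two deflections and a scan of the transmissivity thus give Im(εμ), in sign and in magnitude.*

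Metamaterial wedges are staircases of unit cells, and there is a discrete law for them. Suppose that each cell has the same 2×2 transfer matrix M, with unit determinant and trace $2\cos K$, where Im(K) > 0. Then $M+M^{-1}=2\cos K$, so a stack of N cells obeys $D_{N+1}+D_{N-1}=2D_N\cos K$. Multiplying by $D_N^*$ and taking imaginary parts,

$$J_N-J_{N-1}=\frac{2\sin(\mathrm{Re}K)\sinh(\mathrm{Im}K)}{T_N},\qquad J_N=\frac{\sin(\phi_{N+1}-\phi_N)}{\sqrt{T_NT_{N+1}}}.\tag{6}$$

This decides the sign of the Bloch phase Re(K) in the first Brillouin zone. It does not distinguish K from K + 2π, an ambiguity by which serrated positive index prisms can refract negatively (*17*).

We next ask how misleading a single deflection can be. From now on the sample is isotropic and, unless stated otherwise, stands uncoated in vacuum. For incidence angle θ, put $s=\sin\theta$, $c=\cos\theta$, $q^2=n^2-s^2$ and $u=kqb$. The transmission and reflection coefficients are (*18*)

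$$\frac1t=\cos u-\frac i2\left(Y+\frac1Y\right)\sin u,\qquad \frac rt=\frac i2\left(Y-\frac1Y\right)\sin u,\tag{7}$$

with relative admittances $Y_{TE}=q/(\mu c)$ and $Y_{TM}=\varepsilon c/q$. Both expressions are even in q, and at θ = 0 we take q = n, so that $Y=n/\mu$. The first can be written $1/t=(1+Y)^2e^{-iu}(1-w)/(4Y)$, with $w=\rho^2e^{2iu}$ and $\rho=(1-Y)/(1+Y)$. At normal incidence it follows that

$$\frac{\partial\ln t}{\partial u}=iF,\qquad W=nF,\qquad F=\frac{1+w}{1-w}.\tag{8}$$

Now $|\arg Y|=|\arg\varepsilon-\arg\mu|/2\le\pi/2$, so $|\rho|\le1$. If Im(n) = 0, then Y > 0 and $|\rho|<1$. In every case, therefore, $|w|<1$ and *Re(F) > 0*.

On a circle of constant |w|, the maximum of |Im(F)| is $2|w|/(1-|w|^2)$. For $\gamma=\mathrm{Im}(n)>0$ we have $|w|\le e^{-2k\gamma b}$, and the real part of W = nF gives

$$|n_a-\mathrm{Re}(n)\,\mathrm{Re}(F)|\le\frac{\gamma}{\sinh 2k\gamma b}<\frac{\lambda}{4\pi b}.\tag{9}$$

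For γ = 0 the left side vanishes. *A single reading $n_a\le-\lambda/(4\pi b)$ thus proves that Re(n) < 0.*

This constant cannot be reduced. For μ > 0 and $\varepsilon=-\gamma^2/\mu$ one has $|\rho|=1$, and the choice of μ gives w any nonzero phase. Hence $n_a=-\gamma/\sinh 2k\gamma b$ is attained, and this tends to $-\lambda/(4\pi b)$ as γ → 0. A small loss in ε makes these media strictly right handed. Ordinary metals also give false signals. As b → 0, Eq. 8 gives $n_a\to\mathrm{Re}(\varepsilon+\mu)/2$, so the thin end of a nonmagnetic wedge with Re(ε) < −1 refracts negatively *even in the far field*.

The index itself can be obtained at a single thickness by tilting the sample. Let Δ be the displacement of the transmitted beam along the exit face, measured from the point opposite its entry. For a well collimated beam, $\Delta=-k^{-1}\partial\phi/\partial s$ (*19*). In ray optics $\Delta=b\tan\theta_2$, where $\theta_2$ is the refraction angle, and the quantity used in Ref. (*4*) is $\Delta X=b\tan\theta-\Delta$. With $T_0$ the transmissivity at normal incidence, we define

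$$V=\lim_{\theta\to0}\left[\frac{\Delta_{TE}+\Delta_{TM}}{2bs}+\frac{i}{2kbs^2}\ln\frac{T_{TE}T_{TM}}{T_0^2}\right].\tag{10}$$

Like W, this is found from beam positions and powers. *For every passive ε and μ, lossless or not, and every thickness,*

$$n=\frac{W}{\sqrt{WV}},\tag{11}$$

*where the root with positive real part is taken.*

For the proof, regard ln t in Eq. 7 as a function of u and ln Y. The two admittances coincide at θ = 0, and their product ε/μ does not depend on θ. Their contributions to $\ln t_{TE}+\ln t_{TM}$ therefore cancel at order $s^2$. There remains the variation of $u=knb-kbs^2/(2n)+O(s^4)$, which by Eq. 8 gives

$$\ln t_{TE}+\ln t_{TM}=2\ln t_0-ikbs^2F/n+O(s^4).$$

Inserting the real and imaginary parts in Eq. 10, we find $V=F/n$. The unknown interference factor is the same as in $W=nF$. Hence $WV=F^2$, and since Re(F) > 0, the prescribed root is F. This proves Eq. 11.

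The argument extends to a transparent substrate whose back reflection is excluded, once the substrate's own displacement is subtracted. Its two admittances also have a constant product, and $\rho^2$ is replaced in w by $\rho\rho'$. Here $\rho'$ is the reflection coefficient of the second interface, which obeys the same bounds as ρ. Azzam (*20*) used a small tilt in a related way, to find the optical constants of a nonmagnetic half space from its reflectance.

We remark on two consequences. First,

$$\frac{\mathrm{Re}\,W}{|W|}+\frac{\mathrm{Re}\,V}{|V|}=2\cos(\arg F)\cos(\arg n),$$

which has the sign of Re(n). *The apparent index and the polarization averaged displacement near normal incidence never both have the wrong sign.*

Second, the inversion is stable. Suppose that the measured values are $We^{\xi}$ and $Ve^{\eta}$, with complex errors ξ and η. Since $|\arg F|\le2\arctan|w|$, Eq. 11 returns exactly $n\,e^{(\xi-\eta)/2}$ whenever $|\mathrm{Im}(\xi+\eta)|<\pi-4\arctan|w|$. Relative errors in W and V are not amplified. Strong absorption makes w small, and so widens this margin.

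We now turn to the experiment proposed in Ref. (*4*), in which a single displacement is measured at an angle 0 < θ < 90°. Define

$$\Delta_0=\frac{\lambda}{2\pi\sin\theta\cos^2\theta}.\tag{12}$$

*In either polarization, every passive slab with Re(n) ≥ 0 has $\Delta>-\Delta_0$. The displacements of right handed slabs, over all ε, μ and b, fill exactly the interval $(-\Delta_0,\infty)$. Those of left handed slabs fill exactly $(-\infty,\Delta_0)$.* A displacement alone therefore decides the handedness if and only if $|\Delta|\ge\Delta_0$.

It suffices to treat TE waves, since exchanging ε and μ gives $t_{TM}$ and leaves n unchanged. Illumination from both sides, in phase or in antiphase, produces outgoing amplitudes $r\pm t$. Passivity thus gives $|r\pm t|\le1$, and hence $|r|\le1$ and $|t|\le1$. From Eq. 7,

$$Y\frac{\partial\ln t}{\partial Y}=r,\qquad \frac{\partial\ln t}{\partial u}=t\left[\sin u+\frac i2\left(Y+\frac1Y\right)\cos u\right]=\frac{t}{\sin u}-\cot u .$$

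Also $\partial_s\ln u=-s/q^2$ and $\partial_s\ln Y=s/c^2-s/q^2$. Therefore

$$k\Delta=s\,\mathrm{Im}\,Q-\frac{s}{c^2}\,\mathrm{Im}\,r,\qquad Q=\frac{r+tf-u\cot u}{q^2},\qquad f=\frac{u}{\sin u}.\tag{13}$$

The singularities of Q at sin u = 0 are removable. The second term of kΔ is at least $-s/c^2$, and $1/s+s/c^2=k\Delta_0$. It remains to show that $\mathrm{Im}\,Q>-1/s^2$ when Re(n) ≥ 0. In this situation $\mathrm{Im}(q^2)\ge0$, and we distinguish two cases.

Suppose first that Re(μ) ≥ 0, and use units with k = 1. Let $g(z,z')$ solve $-g''-q^2g=\delta(z-z')$ on $[0,b]$, with $g'=-i\mu cg$ at z = 0 and $g'=i\mu cg$ at z = b. Its diagonal is

$$g(z,z)=\frac{iYt}{2q}\,\psi(z)\,\psi(b-z),\qquad \psi(z)=\cos qz-\frac iY\sin qz .$$

Integration gives

$$2\int_0^b g(z,z)\,dz=\frac{itb}{2q}\left[\left(Y+\frac1Y\right)\cos u-2i\sin u+\left(Y-\frac1Y\right)\frac{\sin u}{u}\right]=Q .$$

On the other hand, multiplying the differential equation by $g^*$ and integrating by parts gives

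$$\mathrm{Im}\,g(z',z')=\mathrm{Im}(q^2)\int_0^b|g|^2dz+c\,\mathrm{Re}(\mu)\left(|g(0,z')|^2+|g(b,z')|^2\right)\ge0 .$$

Hence Im Q ≥ 0, which is more than we need.

Suppose next that Re(μ) < 0. Then $\pi/2<\arg\varepsilon+\arg\mu\le\pi$, so that $\mathrm{Re}(n^2)<0$. We may write

$$-q^2=|q|^2e^{-i\chi},\qquad 0\le\chi<\pi/2,\qquad |q|^2\cos\chi=s^2-\mathrm{Re}(n^2)>s^2.\tag{14}$$

In the partial fraction expansion of the cotangent, each term of the sum below has a nonnegative imaginary part. Thus

$$\mathrm{Im}\left(-\frac{u\cot u}{q^2}\right)=\mathrm{Im}\left(-\frac1{q^2}+\sum_{j\ge1}\frac{2k^2b^2}{j^2\pi^2-u^2}\right)\ge\frac{\sin\chi}{|q|^2}.\tag{15}$$

With $\sigma=|u|^2\cos\chi$, the product formula for the sine reads

$$\frac1f=\prod_{j\ge1}\left[1+\frac{\sigma(1-i\tan\chi)}{j^2\pi^2}\right].$$

The j-th factor has modulus at least $1+\sigma/(j\pi)^2$, and its argument is at most $\sigma\tan\chi/(j\pi)^2$ in magnitude. Since $\sum(j\pi)^{-2}=1/6$, we get $|f|\le(1+\sigma/6)^{-1}$ and $|\arg f|\le(\sigma/6)\tan\chi$. Consequently $|\mathrm{Re}f|\le1$ and $|\mathrm{Im}f|\le\tan\chi$.

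Now write $2(r+tf)=(r+t)(1+f)+(r-t)(1-f)$. Passivity gives

$$|r+tf|\le\tfrac12\left(|1+f|+|1-f|\right)\le1+|\mathrm{Im}f|\le1+\tan\chi.\tag{16}$$

Combining Eqs. 14–16,

$$-\mathrm{Im}\,Q\le\frac{1+\tan\chi-\sin\chi}{|q|^2}<\frac{1-(1-\cos\chi)(1-\sin\chi)}{s^2}\le\frac1{s^2}.$$

This completes the proof that $\Delta>-\Delta_0$.

To see that the bound is sharp, choose a medium with μ = −tanθ at the given angle, and let ε → 0 through positive values. Then $q\to is$ and $Y\to-i$. Equation 7 gives $t\to\mathrm{sech}(kbs)$ and $r\to i\tanh(kbs)$, while f and $u\cot u$ are real. By Eq. 13,

$$\Delta\to-\Delta_0\tanh(kbs)=-\Delta_0\sqrt{1-T}.\tag{17}$$

This tends to $-\Delta_0$ as b grows, and a slab that transmits 10% of the light already reaches about 95% of the bound. A small loss in μ makes the medium strictly right handed and changes Δ as little as we please.

The right handed slabs form a connected set on which Δ is continuous, and vacuum gives the arbitrarily large values $b\tan\theta$. Their displacements therefore fill $(-\Delta_0,\infty)$. Finally, the map $(\varepsilon,\mu)\to(-\varepsilon^*,-\mu^*)$ preserves passivity and reverses Re(n). By Eq. 7 it changes t into $t^*$, as noted by Lakhtakia (*21*), and so reverses Δ. This gives the left handed interval.

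The closest earlier result is Wigner's bound on time delays, in its form for real symmetric potentials in one dimension (*22*). For TE waves in a lossless nonmagnetic slab it translates into $k\Delta\ge-s/c^2$. Our first case extends that bound to absorbing magnetic slabs with Re(n) ≥ 0 and Re(μ) ≥ 0, using the known link between phase derivatives and the Green function (*23*). Equation 17 shows that Wigner's bound fails for general right handed media, by a factor approaching $1/\sin^2\theta$.

These results suggest the following experiment on an absorbing wedge. One places the waist of a beam on the sample, scans T, and records the far field deflection at two positions. Equation 5 then gives the handedness. For the Au on glass sample of Ref. (*4*), it predicts that $n_a/T$ increases along the whole wedge, at both 532 and 400 nm. One next tilts the sample slightly, with the plane of incidence parallel to the edge so that the thickness is constant along the displacement. With a spot over which W and V vary little, Eq. 11 gives n. The displacements in this step can be much smaller than λ, so it is best suited to microwaves.

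For a parallel slab, one measures the beam centroid at two distances and extrapolates it linearly to the exit face. If the incident angular spectrum $A(s)$, referred to the entry point, is real, Parseval's theorem makes this centroid exactly the average of $\Delta(s)$ with weight $|tA|^2$. The threshold thus applies to finite beams, with the largest $\Delta_0$ in their angular range. It is lowest at θ ≈ 35.3°, where $\Delta_0=3\sqrt3\,\lambda/(4\pi)\approx0.41\lambda$. For the design of Ref. (*4*), with θ = 60° and b = λ = 3 cm, we find $\Delta_0\approx2.2$ cm. *A measured ΔX above about 7.4 cm then proves that the slab is left handed, whatever its losses,* and the roughly 10 cm anticipated there would be conclusive.

Equations 11 and 12 presuppose a homogeneous, isotropic and local medium, and should not be applied to anisotropic structures such as fishnets. Equation 3 needs only one pair of counterpropagating waves in the layer. It therefore also holds for an anisotropic wedge, when the propagation and the polarization are along principal axes.
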